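\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.80cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Planarity estimates under uniform $(n-1)$-convexity]{Planarity estimates and classification of ancient flows under uniform $(n-1)$-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codimension reduction for the mean curvature flow of $n$-dimensional submanifolds of $\R^{n+p}$ is known under pinching conditions that only admit cylinders with a large spherical factor. We prove it in a scale-invariant class that contains every cylinder $\R^k\times S^{n-k}$ with $k\le n-2$. The class consists of the submanifolds that are uniformly $(n-1)$-convex in the direction of $\mathbf H$ and whose remaining curvature $B_I$ is at most a small fixed multiple of $|\mathbf H|$. We obtain an interior planarity estimate, and we show that every space-time proper ancient solution in the class is a convex, noncollapsed hypersurface flow from the list of Bamler and Lai. This covers the condition $|B|^2+K|B_I|^2\le c|\mathbf H|^2$ for every $c<1$ and large $K$, and it fails at $c=1$. Closed initial data in the class, with a scale-invariant bound on $\nabla B$, only develop blow-ups from the same list. In this range the reaction terms are unstable, so the tensor maximum principle does not apply. We use instead auxiliary solutions of the heat equation along the flow.
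\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $p\ge1$, and let $M^n$ be connected and without boundary. A family of immersions $x(\cdot,t):M\to\R^{n+p}$ is a mean curvature flow if $\partial_tx=\mathbf H$, where $\mathbf H$ is the trace of the second fundamental form $B$. It is \emph{ancient} if it exists on an interval $(-\infty,T)$, and \emph{space-time proper} if $(q,t)\mapsto(x(q,t),t)$ is proper over its time interval. Where $H\doteq|\mathbf H|>0$ we write
\[
\nu\doteq\mathbf H/H,\qquad h\doteq\langle B,\nu\rangle,\qquad B_I\doteq B-h\otimes\nu,
\]
and we denote by $\kappa_1\le\dots\le\kappa_n$ the eigenvalues of $h$.

For mean convex hypersurfaces, singularity models are convex \cite{HS99,White}, and every cylinder $\R^k\times S^{n-k}$ occurs. Bourni, Langford and Lynch \cite{BLL} showed that uniformly $(n-1)$-convex, convex ancient solutions are noncollapsed. Bamler and Lai \cite{BL} classified the ancient flows whose blow-down is a cylinder.

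In higher codimension the theory has been built on preserved curvature cones. Andrews and Baker \cite{AB} found that $|B|^2\le cH^2$ is preserved for $c\le\frac4{3n}$. Below this threshold, the planarity estimates of Naff \cite{Naff} and Lynch \cite{Lynch} make $B_I$ negligible at singularities. Estimates suited to ancient flows were proved by Lee, Naff and Zhu \cite{LNZ}, by Cheng \cite{Cheng} and by Ruatta \cite{Ruatta}. The last of these papers classifies the space-time proper ancient flows that are uniformly pinched below $\frac4{3n}$. Their blow-downs are the cylinders with $4k<n$. For $n\ge10$, Chow \cite{Chow} found preserved tensorial cones that extend beyond $\frac4{3n}$. They are contained in $\{|B|^2\le\frac2nH^2\}$ and lead to cylinders with $k\le1$.

No improvement of the constant can recover the remaining cylinders. A shrinking product of two spheres has codimension two and satisfies $|B|^2=\frac2nH^2$. Hence a quadratic condition that forces codimension one excludes every cylinder with $2k\ge n$.

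The purpose of this paper is to reach all $k\le n-2$, in every dimension and codimension. For $\delta\in(0,\frac12)$ and $\eps\in(0,1]$ we consider the condition
\begin{equation}\tag{$\mathrm C_{\delta,\eps}$}
H>0,\qquad \kappa_1+\dots+\kappa_{n-1}\ge\delta H,\qquad |B_I|\le\eps H .
\end{equation}

\begin{thm}[Codimension reduction and classification of ancient solutions]\label{thm:ancient}
There is $\eps=\eps(n,p,\delta)>0$ with the following property. Let $x:M^n\times(-\infty,T)\to\R^{n+p}$ be a space-time proper mean curvature flow that satisfies $(\mathrm C_{\delta,\eps})$. Then:
\begin{enumerate}[label=(\alph*)]
\item The flow lies in a fixed affine subspace of dimension $n+1$.
\item Each $x(\cdot,t)$ embeds $M$ as the boundary of a convex body, whose inscribed radius is at least $H^{-1}$ at every boundary point.
\item The blow-down is $\R^k\times S^{n-k}$ with $0\le k\le n-2$. Up to a Euclidean factor, the flow is a shrinking sphere, an ancient oval, a bowl soliton or a flying wing.
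\end{enumerate}
\end{thm}

Nothing is assumed about entropy, curvature growth or derivatives of $B$. Colding and Minicozzi \cite{CM} proved (a) for flows of finite entropy that are already known to have a cylindrical blow-down.

\begin{rem}[Quadratic pinching]\label{rem:quadratic}
Let $c<1$, $\delta\doteq\min\{1-\sqrt c,\frac13\}$ and $K\doteq\eps^{-2}$. Then Theorem \ref{thm:ancient} applies whenever $H>0$ and
\begin{equation}\label{eq:weighted}
|B|^2+K|B_I|^2\le cH^2 .
\end{equation}
So a weight on $B_I$ moves the threshold from $\frac4{3n}$ to $1$. In dimensions three and four, uniform pinching below $\frac4{3n}$ only admits spheres, while \eqref{eq:weighted} admits all cylinders with $k\le n-2$.
\end{rem}

\begin{rem}[Optimality and scope]
For $p\ge3$ the theorem is false at $\delta=0$ and at $c=1$, even when $B_I\equiv0$. Smallness of $\eps$ is also needed, since the theorem fails for $p\geq 2$ and $\eps=n^{-1/2}$. See Section \ref{sec:examples}. Our $\eps$ comes from a compactness argument and is not explicit. For this reason Theorem \ref{thm:ancient} does not contain the result of \cite{Ruatta}. Nor does it determine the best constant in \eqref{eq:weighted} for $K=0$, which is \cite[Question 5.1]{LNZ}.
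\end{rem}

\subsection{Interior planarity estimate}

For a space-time point $X=(q_0,t_0)$ and $R>0$, set
\[
K(X,R)\doteq\{(q,t)\in M\times[t_0-R^2,t_0]\;:\;|x(q,t)-x(X)|\le R\}.
\]
With $\delta$ fixed, we call this set \emph{$\eps$-admissible} if the flow is defined on $[t_0-R^2,t_0]$, the set is compact, and $(\mathrm C_{\delta,\eps})$ holds on it.

\begin{thm}[Interior planarity estimate]\label{thm:interior}
There are positive constants $\eps,\sigma,C$, depending only on $n,p,\delta$, such that, if $K(X,R)$ is $\eps$-admissible, then
\[
|B_I|^2\le CR^{-2\sigma}H^{2-2\sigma}\quad\text{at }X.
\]
\end{thm}

\subsection{Closed flows}

When $c>\frac2n$, the reaction equation for $B$ has solutions that start in the cone \eqref{eq:weighted} and along which $|B_I|/H\to\infty$, however large $K$ is (Remark \ref{rem:ode}). Nevertheless, the flow itself stays in a slightly larger class.

\begin{thm}[Singularities of closed flows]\label{thm:closed}
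For every $\Lambda>0$ there is $\eps_0=\eps_0(n,p,\delta,\Lambda)>0$ with the following property. Let $x:M^n\times[0,T)\to\R^{n+p}$ be a mean curvature flow with $M$ closed. Suppose that $(\mathrm C_{\delta,\eps_0})$ and $|\nabla B|\le\Lambda H^2$ hold at $t=0$. Then:
\begin{enumerate}[label=(\alph*)]
\item On $M\times(0,T)$ we have $H>0$ and
\[
\kappa_1+\dots+\kappa_{n-1}\ge\tfrac\delta2H,\qquad |B_I|^2\le Ct^{-\sigma}H^{2-2\sigma},
\]
where $C$ and $\sigma>0$ depend only on $n,p,\delta$.
\item If $H(X_j)\to\infty$, then a subsequence of the flows rescaled by $H(X_j)$ around $X_j$ converges smoothly, in the pointed sense and for $t\le0$, to one of the solutions of Theorem \ref{thm:ancient}.
\end{enumerate}
\end{thm}

The constant $\eps_0$ does not depend on the volume, the diameter or the ratio $\max H/\min H$ of the initial submanifold. The latter need not be close to any hypersurface. For instance, if $Y^{n-2}$ is any closed Euclidean submanifold and $r$ is small, then $Y\times S^2(r)$ satisfies the hypotheses with $\delta=\frac13$ and $\Lambda=1$. We do not know whether the bound on $\nabla B$ can be dropped.

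\subsection{Proofs of the main results}

\subsubsection*{Derivative estimates}
The Bernstein argument of \cite{HS09,LN,Ruatta} requires $|B|^2<\frac3{n+2}H^2$, which we do not have. We construct a function $F$, comparable to $H$, such that $F^{1+\gamma}$ is a supersolution of the heat equation. This gives a gradient estimate for bounded solutions of the heat equation. It also shows that $H$ is locally close to such a solution. A Harnack inequality for $H$ follows.

\subsubsection*{Planarity estimate}
As $\eps\to0$, rescaled flows converge to hypersurface flows that are complete only in a metric weighted by $H$. We prove that they bound convex bodies, using the cap construction of van Heijenoort \cite{vH} and the exclusion of cones familiar from Perelman's work \cite{Perelman}. A suitably normalized extra coordinate converges to a solution of the heat equation on the limit. A Liouville theorem shows that this solution is affine, and so $|B_I|/H$ decays geometrically from one scale to the next. The idea of reducing codimension through the heat equation on cylinders is due to Colding and Minicozzi \cite{CM}.

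\subsubsection*{Closed flows}
Theorem \ref{thm:interior} controls the region where $tH^2$ is large. In the remaining region we evolve the initial field of osculating $(n+1)$-planes by the heat equation, and we show that the flow stays almost tangent to it.

\subsection{Paper structure}
Section \ref{sec:notation} collects notation and known results. Sections \ref{sec:super} and \ref{sec:derivative} contain the supersolution and the derivative estimates. Section \ref{sec:limits} identifies the limit flows, and Section \ref{sec:liouville} proves the Liouville theorem. Theorems \ref{thm:interior} and \ref{thm:ancient} are proved in Section \ref{sec:planarity}, and Theorem \ref{thm:closed} in Section \ref{sec:closed}. Section \ref{sec:examples} contains the examples.

\section{Notation and known results}\label{sec:notation}

We write $\nabla$ for all the connections induced on tangent and normal tensors. We set $\Box\doteq\nabla_t-\Delta$, where $\nabla_t$ is the metric time derivative of \cite[Section 2.3]{AB}. A function $v$ with $\Box v=0$ is called \emph{caloric}. The coordinates of $x$ are caloric, and $\Box|x|^2=-2n$. For $X=(q,t)$, let $P(X,r)\doteq B_{g(t)}(q,r)\times[t-r^2,t]$. Unless stated otherwise, $C$ depends only on $n,p,\delta$.

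Let $\Pi$ be the orthogonal projection of $\R^{n+p}$ onto $(TM\oplus\R\nu)^\perp$, so that $B_I=\Pi B$. Set
\[
\eta\doteq\nabla\nu,\qquad S\doteq B/H,\qquad w\doteq h/H,\qquad b\doteq B_I/H .
\]
Let $h^\alpha$ be the components of $B$ in an orthonormal normal frame, and let $\mu$ be the largest eigenvalue of $\mathcal A\doteq\sum_\alpha(h^\alpha)^2$. Condition $(\mathrm C_{\delta,\eps})$ gives $\kappa_n\le(1-\delta)H$, hence $|\kappa_i|\le nH$ and $|h|^2-\kappa_i^2\ge(H-\kappa_i)^2/(n-1)$ for all $i$. Therefore
\begin{equation}\label{eq:algebra}
g-w\ge\delta g,\qquad |S|^2\le L\doteq n^3+1,\qquad |h|^2-\mu\ge\Big(\frac{\delta^2}n-\eps^2\Big)H^2 .
\end{equation}

The second fundamental form satisfies
\begin{equation}\label{eq:B}
\Box B=\mathcal Q,\qquad \mathcal Q^\alpha\doteq\sum_\beta\Big(\langle h^\alpha,h^\beta\rangle h^\beta+[h^\beta,[h^\beta,h^\alpha]]\Big).
\end{equation}
As a consequence (see \cite{AB} and \cite[Proposition 3.2]{Naff}),
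\begin{equation}\label{eq:scalars}
\begin{aligned}
\Box H&=(|h|^2-|\eta|^2)H,\\
\Box|B|^2&=-2|\nabla B|^2+2|h|^4+O(|B|^2|B_I|^2),\\
\Box|B_I|^2&=-2|\nabla B_I|^2+4H\nabla_kw_{ij}\langle(B_I)_{ij},\eta_k\rangle+O(|B|^2|B_I|^2).
\end{aligned}
\end{equation}
Let $v$ be caloric, possibly vector valued. Since $\partial_tg=-2Hh$ and $\operatorname{Ric}=Hh-\mathcal A$, the Bochner formula gives
\begin{equation}\label{eq:bochner}
\Box\nabla v=\nabla v\circ\mathcal A,\qquad \Box|\nabla v|\le\mu|\nabla v|\quad\text{where }\nabla v\ne0 .
\end{equation}

The two components of the traced Codazzi equation $\dv B=\nabla\mathbf H$ are
\begin{equation}\label{eq:codazzi}
(g-w)\nabla\log H=\langle\dv S,\nu\rangle,\qquad (Hg-h)\eta=\Pi\dv B_I .
\end{equation}
Differentiating the vectors $\partial_ix$ and $\nu$, and using the trace of \eqref{eq:B}, we find
\begin{equation}\label{eq:Pi}
\begin{gathered}
|\nabla\Pi|^2=2|B_I|^2+2|\eta|^2,\qquad |\partial_t\Pi|^2=2H^2|\eta|^2+2|\Pi\partial_t\nu|^2,\\
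\Pi\partial_t\nu=\Pi\dv\eta+2\eta(\nabla\log H)+h_{ij}(B_I)_{ij}.
\end{gathered}
\end{equation}
Here $\Pi$ is regarded as a matrix valued function. In particular, if $\kappa_n<H$ and $B_I\equiv0$ on a connected space-time region, then $\Pi$ and $\Pi x$ are constant there. That region is then a hypersurface flow.

The following consequence of Hamilton's strong maximum principle \cite{Hamilton} is standard; compare \cite[Appendix]{White}.

\begin{lem}\label{lem:smp}
Consider a smooth hypersurface flow on $U\times(-s,0]$, with $U$ connected and $H>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa_1/H$ attains its minimum $\theta$ at time $0$, or if $\kappa_n/H$ attains its maximum $\theta$ at time $0$, then $\theta\in\{0,1,\frac12,\dots,\frac1n\}$.
\item If $h\ge0$, then at time $0$ the kernel of $h$ is a fixed subspace of $\R^{n+1}$, and $H$ is locally constant in its directions.
\end{enumerate}
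\end{lem}

\begin{proof}
In (i), one of the tensors $Z=\pm(h-\theta Hg)$ is nonnegative, and it solves $\Box Z=|h|^2Z$. Its kernel at time $0$ is therefore a nontrivial parallel distribution. By the Gauss equation, $\theta\kappa_i=0$ whenever $\kappa_i\ne\theta H$, which proves (i). In (ii) the kernel of $h$ is parallel for the same reason. It is constant in $\R^{n+1}$ because $h$ vanishes on it. The last claim follows from the Codazzi equation.
\end{proof}

We also use the following combination of \cite[Theorems 1.1--1.3]{BLL} and \cite[Theorems 1.2 and 1.3]{BL}, in the same way as \cite[Section 7]{Ruatta}.

\begin{thm}\label{thm:known}
Let $\partial\Omega_t$, $t\le0$, be a smooth mean curvature flow of boundaries of convex bodies in $\R^{n+1}$, with $H>0$ and $\kappa_n\le(1-\delta)H$. Then conclusions \textup{(b)} and \textup{(c)} of Theorem \ref{thm:ancient} hold. The parabolic blow-downs converge to the shrinking cylinder locally smoothly and with multiplicity one, and $H$ is bounded on $\{t\le0\}$.
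\end{thm}

The restriction $k\le n-2$ holds because $\kappa_n=H/(n-k)$ on the cylinder.

\section{A supersolution comparable to the mean curvature}\label{sec:super}

Assume $(\mathrm C_{\delta,\eps})$ and define
\[
F\doteq H\big(L+2-|S|^2-\eps^{-1}|b|^2\big).
\]
By \eqref{eq:algebra}, $H\le F\le(L+2)H$.

\begin{lem}\label{lem:super}
There is $\gamma=\gamma(n,\delta)\in(0,1)$ such that, for every sufficiently small $\eps$,
\begin{equation}\label{eq:super}
\Box F\ge\mu F+\gamma\Big(F^3+\frac{|\nabla F|^2}F+\eps^{-1}H|\eta|^2\Big).
\end{equation}
In particular, $\Box F^{1+\gamma}\ge\gamma F^{3+\gamma}$.
\end{lem}

\begin{proof}
If a tensor $Z$ satisfies $\Box|Z|^2=-2|\nabla Z|^2+\mathcal R$, then
\[
\Box\frac{|Z|^2}H=\frac{\mathcal R}H-\frac{|Z|^2}{H^2}\Box H-2H\Big|\nabla\frac ZH\Big|^2 .
\]
We apply this to $B$ and $B_I$ and use \eqref{eq:scalars}. The terms of $\Box F$ without derivatives add up to
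\[
\big(L+2+|S|^2-2|w|^2\big)|h|^2H+O(\eps H^3)=|h|^2F+O(\eps H^3).
\]
The mixed term in $\Box|B_I|^2$ contributes at most $4\eps^{-1}H|\nabla w||b||\eta|\le4H|\nabla w||\eta|$ in absolute value. Moreover $|\nabla w|\le|\nabla S|+|\eta|$. By Young's inequality,
\[
\Box F\ge|h|^2F-C\eps H^3+H\big(|\nabla S|^2+2\eps^{-1}|\nabla b|^2-C|\eta|^2\big).
\]
Next, \eqref{eq:algebra} and \eqref{eq:codazzi} give
\begin{equation}\label{eq:coercive}
|\nabla\log H|\le C|\nabla S|,\qquad |\eta|\le C\big(|\nabla b|+\eps|\nabla S|\big).
\end{equation}
For small $\eps$, the last inequality in \eqref{eq:algebra} now yields
\[
\Box F\ge\mu F+\frac{\delta^2}{2n}H^3+H\Big(\frac12|\nabla S|^2+\eps^{-1}|\nabla b|^2\Big).
\]
Since $\eps^{-1}|b|\le1$, we have $|\nabla F|\le CH(|\nabla S|+|\nabla b|)$. Together with \eqref{eq:coercive}, this proves \eqref{eq:super} with $\gamma$ independent of $\eps$. The last claim follows from $\Box F^{1+\gamma}=(1+\gamma)F^\gamma(\Box F-\gamma|\nabla F|^2/F)$.
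\end{proof}

\section{Derivative estimates}\label{sec:derivative}

In this section $\eps$ is small enough for Lemma \ref{lem:super} to hold.

\subsection{A gradient estimate for the heat equation}

\begin{lem}\label{lem:heat}
Let $v$ be caloric, with $0\le v\le1$.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is defined on an $\eps$-admissible set $K(X,R)$, then $|\nabla v|\le C(H+R^{-1})$ on $K(X,R/2)$.
\item Suppose that $M$ is closed, that $v$ is defined on $M\times[0,t_0]$, and that $(\mathrm C_{\delta,\eps})$ holds there. If $|\nabla v|\le\Lambda H$ at $t=0$, then $|\nabla v|\le C(1+\Lambda)H$ on $M\times[0,t_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi\doteq2+2/\gamma-v^2$ and $y\doteq|\nabla v|/\psi$. Then $\Box\psi=2|\nabla v|^2$ and $|\nabla\psi|\le2\psi y$. By \eqref{eq:bochner}, where $y>0$,
\[
\Box y\le\mu y-2\psi y^3+4y|\nabla y| .
\]
For (i), translate so that $x(X)=0$ and $t(X)=0$, and set $\chi\doteq(t+R^2)^{-1/2}+R(R^2-|x|^2)^{-1}$. This function tends to infinity at the parabolic boundary, and it satisfies $|\nabla\chi|\le C\chi^2$ and $\Box\chi\ge-C\chi^3$.

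Let $\Gamma\ge1$, and suppose that $y-\Gamma(F+\chi)$ has a positive maximum. At that point $F,\chi\le y/\Gamma$ and $\nabla y=\Gamma\nabla(F+\chi)$. Hence
\[
4y|\nabla y|\le\gamma\Gamma\frac{|\nabla F|^2}F+\frac4\gamma\Gamma Fy^2+C\Gamma y\chi^2\le\gamma\Gamma\frac{|\nabla F|^2}F+\Big(\frac4\gamma+\frac C\Gamma\Big)y^3 .
\]
Since $\mu\le CF^2$ and $2\psi\ge2+4/\gamma$, inequality \eqref{eq:super} gives
\[
0\le\Box\big(y-\Gamma(F+\chi)\big)\le(C/\Gamma-2)y^3 .
\]
This is impossible for large $\Gamma$, which proves (i). For (ii), take $\chi=0$ and require also $\Gamma\ge\Lambda$.
\end{proof}

\subsection{A Harnack inequality for the mean curvature}

\begin{prop}\label{prop:harnack}
There are positive constants $\eps_1$ and $r_0$, depending only on $n,p,\delta$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $K(X,1/H(X))$ is $\eps_1$-admissible, then $\frac12H(X)\le H\le2H(X)$ on $P(X,r_0/H(X))$.
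\item Suppose that $M$ is closed, that $(\mathrm C_{\delta,\eps_1})$ holds on $M\times[0,t_0]$, and that $|\nabla H|\le\Lambda H^2$ at $t=0$. Then the same inequalities hold on $P(X,r_0/H(X))\cap\{t\ge0\}$ for every $X\in M\times[0,t_0]$, with $r_0$ depending also on $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (i). Normalize so that $X=(q_0,0)$, $x(X)=0$ and $H(X)=1$.

\emph{Step 1: $H$ is close to a caloric function.} Let $A\ge2$ and $\tau\in(0,1)$. Choose a smooth function $\vartheta$ with $0\le\vartheta'\le1$ and $\vartheta\le A$, such that $\vartheta(s)=s$ for $s\le A/2$ and $\vartheta$ is constant for $s\ge2A$. Take a smooth, relatively compact domain $U\subseteq M$ containing the projection of $K(X,1)$. Let $v$ be the caloric function on $U\times[-\tau,0]$ that equals $\vartheta(H)$ on the parabolic boundary. Then $0\le v\le A$. We claim that, on $K(X,1)\cap\{t\ge-\tau\}$,
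\begin{equation}\label{eq:comparison}
|H-v|\le E\doteq C_1\big(A^{-\gamma}F^{1+\gamma}+\eps F+A^3(t+\tau)\big)+A|x|^2,
\end{equation}
where $C_1$ does not depend on $A$, $\eps$ or $\tau$. Indeed,
\[
|\Box H|\le LH^3+H|\eta|^2\le LA^3+LA^{-\gamma}H^{3+\gamma}+H|\eta|^2,
\]
and this is at most $\Box E$ for large $C_1$, by Lemma \ref{lem:super}. Moreover $0\le H-\vartheta(H)\le2A^{-\gamma}H^{1+\gamma}$. The difference $|\vartheta(H)-v|$ vanishes at $t=-\tau$, and it is at most $A$ where $|x|=1$. The maximum principle gives \eqref{eq:comparison}.

We choose $A$ large, and then $\eps=\eps_1$ and $\tau$ small. By \eqref{eq:comparison}, and by Lemma \ref{lem:heat} applied to $v/A$, there is a constant $\Gamma$ such that
\begin{equation}\label{eq:close}
|H-v|\le\tfrac1{20}\quad\text{and}\quad|\nabla v|\le\Gamma\qquad\text{on }K(X,\sqrt\tau/2)\cap\{H\le3\}.
\end{equation}

\emph{Step 2: a continuity argument.} Fix $r$ small in terms of $\Gamma$ and $\tau$, and $s_1$ small in terms of $r$. Let $s\le s_1$, and suppose that $|H(q_0,t)-1|\le\frac14$ for $t\in[-s,0]$. At any such time, a path of length at most $r$ that starts at $q_0$ stays in $K(X,\sqrt\tau/2)$. As long as $H\le3$ along the path, \eqref{eq:close} gives $|H-1|\le\frac14+\frac1{10}+\Gamma r\le\frac12$. Thus $|H-1|\le\frac12$ on $B_{g(t)}(q_0,r)$.

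The curvature is therefore bounded on these balls. It follows that $V\doteq B_{g(0)}(q_0,r/2)$ is contained in each of them, and that $V$ is a graph of small slope at each time in $[-s,0]$. With $x_1\doteq x(q_0,-s)$ we claim that
\[
|v-v(q_0,-s)|\le C\Gamma\Big(\sqrt s+\frac{|x-x_1|^2+2n(t+s)}{\sqrt s}\Big)\qquad\text{on }V\times[-s,0].
\]
The right-hand side is caloric. The inequality holds at $t=-s$ because $|\nabla v|\le\Gamma$. It holds on $\partial V$ because the right-hand side exceeds $A$ there. This proves the claim. Evaluating at $X$ and using \eqref{eq:close}, we get
\[
|H(q_0,-s)-1|\le\tfrac1{10}+C\Gamma\sqrt s\le\tfrac15 .
\]
By continuity, the assumption of this step holds for $s=s_1$. This proves (i).

In (ii), normalize $H(X)=1$. If $t(X)\ge\tau$, the proof above applies. Otherwise we start $v$ from $\vartheta(H)$ at the initial time, where $|\nabla v|\le2A\Lambda H$. We then use Lemma \ref{lem:heat}(ii) to obtain \eqref{eq:close}. The rest is unchanged.
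\end{proof}

\subsection{Higher derivatives}

On space-time we use the scale-invariant Riemannian metric
\[
\hat g\doteq H^2g+H^4dt^2 .
\]
We write $d$ for the space-time differential.

\begin{cor}\label{cor:derivatives}
If $K(X,1/H(X))$ is $\eps_1$-admissible, then $|\nabla^lB|\le C_lH^{l+1}$ at $X$ for every $l$, and
\begin{equation}\label{eq:linear}
|d\Pi|_{\hat g}(X)\le C\sup_{P(X,r_0/H(X))}|b| .
\end{equation}
\end{cor}

\begin{proof}
Normalize $H(X)=1$. By Proposition \ref{prop:harnack} and the usual interior estimates for graphs, all derivatives of $B$ are bounded on $P(X,r_0/2)$, and $H\ge\frac12$ there. From $B_I=B-w\otimes\mathbf H$ and $\langle B_I,\nu\rangle=0$ we compute
\begin{align*}
\Pi\,\Box B_I&=\Pi(\mathcal Q-w\otimes\tr\mathcal Q)+2H\nabla_kw\otimes\eta_k,\\
\langle\Box B_I,\nu\rangle&=-\langle B_I,\Box\nu\rangle+2\langle\nabla_kB_I,\eta_k\rangle .
\end{align*}
Each term of $\Pi\mathcal Q$ contains a factor $B_I$. By \eqref{eq:codazzi}, $\eta$ is a linear expression in $\nabla B_I$. So $B_I$ solves a homogeneous linear parabolic system whose coefficients are bounded together with their derivatives. The Schauder estimates bound $\nabla B_I$ and $\nabla^2B_I$ at $X$ by $C\sup|b|$. The same bound follows for $\eta$ and $\nabla\eta$, and \eqref{eq:Pi} gives \eqref{eq:linear}.
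\end{proof}

\section{Convexity and completeness of the limit flows}\label{sec:limits}

\begin{prop}\label{prop:limit}
Consider a sequence of flows with points $X_j$ at which $x=0$, $t=0$ and $H=1$. Suppose that $K(X_j,R_j)$ is $\eps_j$-admissible, where $R_j\to\infty$ and $\eps_j\to0$. Then a subsequence of the flows, restricted to $t\le0$, converges smoothly on every $\hat g$-ball around $X_j$. The limit is a flow in an $(n+1)$-dimensional subspace, and it satisfies the hypotheses of Theorem \ref{thm:known}.
\end{prop}

\begin{proof}
By Corollary \ref{cor:derivatives}, $|d\log H|_{\hat g}\le C$ wherever that corollary applies. Hence, along a path of $\hat g$-length $D$ that starts at $X_j$, the quantities $H$, $H^{-1}$, $|x|$ and $|t|$ are at most $e^{CD}$, provided that $j$ is large. So the closed $\hat g$-ball of radius $D$ is compact. Near each of its points the rescaled flow is a graph with uniformly bounded derivatives.

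We may therefore pass to a pointed limit $\mathcal X$. It is a connected manifold with boundary $\{t=0\}$, it is complete for $\hat g$, and locally it is a mean curvature flow. By \eqref{eq:linear}, $\Pi$ is constant on $\mathcal X$, so we regard $\mathcal X$ as a hypersurface flow in $\R^{n+1}$. It satisfies $\kappa_n\le(1-\delta)H$. Every $X\in\mathcal X$ has a neighbourhood $P(X,r_0/H(X))$ on which the estimates of Section \ref{sec:derivative} hold. In particular, $|\nabla H^{-1}|\le C$. Also, the rescalings of these neighbourhoods around any sequence of points converge along a subsequence. We call the resulting flows \emph{local limits}.

\emph{Step 1: $h\ge0$.} Take a local limit at points where $\kappa_1/H$ approaches its infimum over $\mathcal X$. By Lemma \ref{lem:smp}(i), the infimum is nonnegative.

\emph{Step 2: each connected component $\Sigma$ of a time slice embeds as the boundary of a convex body.} So far we only know that $\Sigma$ is complete for $H^2g$. By Lemma \ref{lem:smp}(ii), the kernel of $h$ along $\Sigma$ is a fixed subspace, and $H$ is constant in its directions. The constant vector fields in this subspace are thus complete on $\Sigma$. Hence $\Sigma=\Sigma'\times\R^{n-m}$, where $\Sigma'$ is connected, complete for $H^2g$, and immersed in $\R^{m+1}$ with $h>0$. We have $m\ge2$ because $\kappa_n<H$.

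Fix $q_0\in\Sigma'$ and let $z\doteq\langle x-x(q_0),\nu(q_0)\rangle$. Every critical point of $z$ is a nondegenerate local extremum. Let $W_s$ be the component of $\{z<s\}$ that contains $q_0$. Let $s_*$ be the supremum of the $s$ for which $\overline W_s$ is compact and contains no critical point other than $q_0$.

For $s<s_*$, the level $\partial W_s$ is a locally strictly convex sphere in a hyperplane. The lower levels deform it to a small ovaloid. So it is an embedded ovaloid, by Hadamard's theorem if $m\ge3$ and by its rotation index if $m=2$. The union of the regions enclosed by the levels up to height $s$ is compact, connected and locally convex. It is therefore a convex body $G_s$; compare \cite{vH}. If $s_*=\infty$, then $\bigcup_sW_s$ is open and closed in $\Sigma'$, and the claim follows.

Suppose that $s_*<\infty$, and let $W\doteq W_{s_*}$. The closure $G$ of $\bigcup_sG_s$ is a convex body. It is compact, because its upper part lies in the cone with vertex $x(q_0)$ over a lower level. The map $x$ identifies $W$ with $\partial G\cap\{z<s_*\}$. Radial projection from an interior point is a bi-Lipschitz map from $\partial G$ to $S^m$. We use it to speak of hemispheres in $\partial G$. Since $G\cap\{z=s_*\}$ is nonempty and convex, every point of $W$ lies in an open hemisphere contained in $W$. Each such hemisphere meets the lower hemisphere, which is also contained in $W$. In particular $W$ has finite intrinsic diameter.

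We claim that $H$ is bounded on $W$. Otherwise there are $y_i\in W$ with $H(y_i)\to\infty$ and $y_i\to y\in\partial G$. We may assume that the corresponding hemispheres converge to an open hemisphere $W'\subseteq W$. The function $H^{-1}$ is uniformly Lipschitz on these hemispheres. Hence $y\in\partial W'$ and
\[
H^{-1}\le C|x-y|\quad\text{on }W',
\]
where constants may now depend on $G$. For small $\ell$, the set $W'$ contains a ball of radius comparable to $\ell$, whose distances from $y$ and from $\partial W'$ are comparable to $\ell$. By convexity, the integral of $H$ over this ball is at most $C\ell^{m-1}$. So the ball contains a point at which $C^{-1}\le\ell H\le C$.

Take a local limit at these points as $\ell\to0$. The bodies $\ell^{-1}(G-y)$ converge to the tangent cone of $G$ at $y$. Thus the final slice of the local limit contains an open piece of a cone, with $H>0$. The radial direction lies in the kernel of $h$, and $H$ is homogeneous of degree $-1$. This contradicts Lemma \ref{lem:smp}(ii) and proves the claim.

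By completeness of $H^2g$, the set $\overline W$ is compact. By the definition of $s_*$, its boundary contains a critical point of $z$, which must be a local maximum. The connected levels $\partial W_s$ shrink to this point. Hence $\Sigma'=\overline W$, and it embeds as $\partial G$.

\emph{Step 3: the slices form a single ancient flow.} Call a family of components $\Sigma_t$ \emph{continuous} if, locally in $t$, its members are joined by an integral curve of $\partial_t$. Write $x(\Sigma_t)=\partial\Omega_t$.

In a continuous family, each compact connected subset of $\Sigma_s$ flows into $\Sigma_t$ for $t$ near $s$. Any local Hausdorff limit of $\Omega_t$ as $t\to s$ therefore contains $\partial\Omega_s$ and lies in all of its supporting half-spaces. So this limit is $\Omega_s$. Radial projection then shows that $\partial\Omega_t\to\partial\Omega_s$ locally smoothly. Thus a continuous family is a smooth flow of convex bodies. The same description shows that two continuous families agree on a set of times that is both open and closed.

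Let $(t_*,0]$ be the maximal interval on which the component of the base point extends to a continuous family. Suppose that $t_*>-\infty$. The bodies $\Omega_t$ increase as $t\downarrow t_*$. They do not exhaust $\R^{n+1}$, by comparison with shrinking spheres. Let $y$ be a boundary point of their union. As $t\downarrow t_*$, the area of $\partial\Omega_t\cap B_1(y)$ is bounded below, and the integral of $H$ over it is bounded above. So $\Sigma_t$ contains a point where $H$ is bounded independently of $t$. Its parabolic neighbourhood has a definite size, and it extends the family beyond $t_*$. This is a contradiction.

Hence $t_*=-\infty$. The union of the $\Sigma_t$ is open in $\mathcal X$. It is also closed, by the uniqueness of continuous families. So it is all of $\mathcal X$.
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

\begin{prop}\label{prop:liouville}
Let $u$ be caloric on a flow as in Theorem \ref{thm:known}. Suppose that $du=\langle U,dx\rangle$ on space-time, where $U$ is vector valued and $|dU|_{\hat g}$ is bounded. Then $u$ is an affine function of $x$.
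\end{prop}

\begin{proof}
In this proof, constants may depend on $u$ and on the flow. A point $(q,t)$ can be joined to a fixed base point by following the flow up to time $0$ and then moving in $\partial\Omega_0$. On this connected convex hypersurface, the intrinsic distance from the base point is at most $C(1+|x|)$. Since $H$ is bounded, integration along such a path gives
\[
|U|\le C(1+|x|+|t|),\qquad |u|\le C(1+|x|+|t|)^2 .
\]
Let $Q_r$ be the part of the flow where $|x|\le r$ and $-r^2\le t\le0$. Set
\[
D(r)\doteq\min_\ell\sup_{Q_r}|u-\ell|,
\]
where $\ell$ ranges over the affine functions of $x$, and let $\ell_r$ be a minimizer. Suppose that $u$ is not affine. Then $D$ is nondecreasing and eventually positive, and
\[
a\doteq\limsup_{r\to\infty}\frac{\log D(r)}{\log r}\in[0,4].
\]

Fix $\theta\in(0,\frac14)$, and require also $\theta<a-1$ if $a>1$. Choose $\rho_i\to\infty$ with $D(\rho_i)\ge\rho_i^{a-\theta}$. Then choose $r_i\ge\rho_i$ at which $D(r)r^{-a-\theta}$ is at least half of its supremum over $[\rho_i,\infty)$. This gives
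\begin{equation}\label{eq:scales}
D(r_i)\ge\tfrac12r_i^{a-\theta},\qquad D(\rho r_i)\le2\rho^{a+\theta}D(r_i)\quad\text{for }\rho\ge1 .
\end{equation}
For large $r$, the flow at scale $r$ is close to the cylinder. So every affine function satisfies $|\ell|\le C(1+|x|/r)\sup_{Q_r}|\ell|$. In particular $|\ell_{2r}-\ell_r|\le C(1+|x|/r)D(2r)$. Summing over dyadic scales, we find that $v_i\doteq(u-\ell_{r_i})/D(r_i)$ satisfies
\begin{equation}\label{eq:growth}
\sup_{Q_{\rho r_i}}|v_i|\le C\rho^{\max\{1,a\}+2\theta}\qquad\text{for }\rho\ge1 .
\end{equation}
Regard $v_i$ as a function on the flow rescaled by $r_i^{-1}$. For $t<0$, a subsequence converges locally smoothly to a caloric function $v$ on $\R^k\times S^m(\sqrt{-2mt})$, where $m=n-k$. We show that $v$ is affine.

Suppose first that $a>1$. On the rescaled flow we have $dv_i=\langle V_i,dx\rangle$, where $V_i\doteq r_i(U-\overline\nabla\ell_{r_i})/D(r_i)$ and $\overline\nabla$ is the Euclidean gradient. By \eqref{eq:scales} and the scale invariance of $\hat g$, $|dV_i|_{\hat g}\le Cr_i/D(r_i)\to0$. Since $H>0$, the map $x$ is a local diffeomorphism from space-time to $\R^{n+1}$. So $v$, as a function of $x$, has constant gradient.

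Suppose next that $a\le1$. The coefficient of $v$ along a spherical harmonic of degree $l$ has the form
\[
(-t)^{\frac{l(l+m-1)}{2m}}f(y,t),
\]
where $f$ solves the heat equation on $\R^k\times(-\infty,0)$. The function $f$ has polynomial growth for $t\le-1$, so it is a polynomial. By \eqref{eq:growth}, the coefficient has parabolic degree less than $2$. Thus $f$ is affine in $y$ and independent of $t$ if $l=0$, it is constant if $l=1$, and it vanishes if $l\ge2$. Again $v$ is affine.

Extend $v$ to an affine function on $\R^{n+1}$, and let $\zeta>0$. For large $i$ we have $|v_i-v|\le\zeta(1+|x|^2)^3$ at the rescaled time $-2$. This follows from the convergence on a large ball, and from \eqref{eq:growth} outside it. The function $e^{C(t+2)}(1+|x|^2)^3$ is a supersolution for a dimensional constant $C$, and it grows faster than $v_i-v$. The maximum principle gives
\[
|v_i-v|\le\zeta e^{2C}(1+|x|^2)^3\qquad\text{for }-2\le t\le0 .
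\]
On the other hand, $\sup_{Q_{r_i}}|v_i-v|\ge1$ by the definition of $D(r_i)$. This is a contradiction for small $\zeta$.
\end{proof}

\section{Proof of the planarity estimate and of the classification}\label{sec:planarity}

\begin{lem}\label{lem:decay}
There are $\eps\in(0,\eps_1]$ and $D\ge2$, depending only on $n,p,\delta$, with the following property. If $K(X,D/H(X))$ is $\eps$-admissible, then it contains a point $Y$ such that
\[
H(Y)\ge H(X)/D\qquad\text{and}\qquad|b|(Y)\ge2|b|(X).
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $X_j$ with $\eps=1/j$ and $D=j$. Normalize them as in Proposition \ref{prop:limit}, and let $\mathcal X$ be the limit flow. Set $\beta_j\doteq|b|(X_j)$. Then $\beta_j>0$, since otherwise $Y=X_j$ would do. Moreover, $|b|<2\beta_j$ on every fixed $\hat g$-ball around $X_j$ when $j$ is large.

Choose a unit vector $e_j$ in the range of $\Pi(X_j)$ with $|\langle B,e_j\rangle|\ge\beta_j/\sqrt p$ at $X_j$. Define
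\[
u_j\doteq\beta_j^{-1}\langle x,e_j\rangle,\qquad U_j\doteq\beta_j^{-1}(e_j-\Pi e_j).
\]
The function $u_j$ is caloric. Since $\Pi$ annihilates both $\partial_ix$ and $\partial_tx=\mathbf H$, we have $du_j=\langle U_j,dx\rangle$. Both $u_j$ and $U_j$ vanish at $X_j$. By \eqref{eq:linear}, $|dU_j|_{\hat g}\le C$ on every fixed $\hat g$-ball for large $j$, with $C$ independent of the ball.

After passing to a subsequence, $U_j\to U$ locally uniformly. By parabolic regularity, $u_j\to u$ locally smoothly. Proposition \ref{prop:liouville} shows that $u$ is affine on $\mathcal X$. Its space-time differential vanishes at the base point, so $u$ is constant. However, $|\nabla^2u_j|=\beta_j^{-1}|\langle B,e_j\rangle|\ge p^{-1/2}$ at $X_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Let $\eps$ and $D$ be as in Lemma \ref{lem:decay}, and define $\sigma$ by $D^\sigma=2$. Put $X_0\doteq X$ and $H_0\doteq H(X)$. If $RH_0<4D$, the estimate follows from $|b|\le1$. Otherwise, let $N\ge1$ be the largest integer with $4D^N\le RH_0$. Repeated use of Lemma \ref{lem:decay} gives points $X_1,\dots,X_N$ with
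\[
X_i\in K(X,2D^i/H_0),\qquad H(X_i)\ge D^{-i}H_0,\qquad|b|(X_i)\ge2^i|b|(X).
\]
The lemma applies at each step, because $K(X_i,D/H(X_i))\subseteq K(X,2D^{i+1}/H_0)\subseteq K(X,R)$ for $i<N$. Since $|b|(X_N)\le1$, we conclude that
\[
|b|(X)\le2^{-N}\le\Big(\frac{4D}{RH_0}\Big)^\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
By space-time properness, every $K(X,R)$ is $\eps$-admissible. Theorem \ref{thm:interior} with $R\to\infty$ gives $B_I\equiv0$. Then \eqref{eq:codazzi} and \eqref{eq:Pi} give (a).

Now $(\mathrm C_{\delta,\eps})$ holds for every $\eps>0$. Fix $t_0<T$ and a point at time $t_0$. After normalization, Proposition \ref{prop:limit} applies to the constant sequence, whose limit is $M\times(-\infty,t_0]$ itself. So the time slices are embedded boundaries of convex bodies. Since $t_0$ is arbitrary, Theorem \ref{thm:known} gives (b) and (c).
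\end{proof}

\section{Closed flows}\label{sec:closed}

Let $\eps_*$ be the constant of Theorem \ref{thm:interior} for $\delta/2$. In this section $F$ is defined with $\eps=\eps_*$, and constants may depend on $\Lambda$.

Suppose that a closed flow satisfies $|\nabla B|\le\Lambda H^2$ at $t=0$, and $(\mathrm C_{\delta/2,\eps_*})$ on $M\times[0,t_0]$. Rescale it so that $H(X)=1$ at a given point $X$. By Proposition \ref{prop:harnack}(ii), on $P(X,r)\cap\{t\ge0\}$ the flow is a graph with bounded second derivatives, for a definite $r>0$. If this set meets $t=0$, the initial values are bounded in $C^3$. The Schauder estimates up to the initial time then show that
\begin{equation}\label{eq:holder}
\text{near $X$ the rescaled flow is a graph with bounded $C^{2+\alpha,1+\alpha/2}$ norm,}
\end{equation}
for a fixed $\alpha\in(0,1)$.

\begin{lem}\label{lem:layer}
Consider closed flows on $M_j\times[0,t_j]$ that satisfy $(\mathrm C_{\delta/2,\eps_*})$. Suppose that at $t=0$ we have $|\nabla B|\le\Lambda H^2$ and $\max|b|\to0$. Then $\max|b|\to0$ on $M_j\times[0,t_j]$.
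\end{lem}

\begin{proof}
\emph{Step 1: the initial planes.} Consider balls of a small fixed radius in the initial slices, for the metric $H^2g$. The oscillation of $\Pi$ on these balls tends to zero uniformly. Indeed, any sequence of such balls converges in $C^2$, after rescaling and passing to a subsequence, to a $C^{2,1}$ graph with $B_I=0$. On this graph \eqref{eq:codazzi} holds almost everywhere, so $\eta=0$ and $\Pi$ is constant.

Cover $M_j$ by such balls, with centres $q_\alpha$ and bounded overlap. Take a subordinate partition of unity $\phi_\alpha$ with $|\nabla\phi_\alpha|\le CH$. Let $Z$ be the matrix valued caloric function with initial value $\sum_\alpha\phi_\alpha\Pi(q_\alpha,0)$. There are numbers $\zeta_j\to0$ such that
\[
|\nabla Z|\le\zeta_jH\quad\text{and}\quad|Z\nabla x|\le\zeta_j\qquad\text{at }t=0 .
\]
By the maximum principle, $0\le Z\le\operatorname{Id}$ and $\tr Z=p-1$ at all times.

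\emph{Step 2: propagation.} By \eqref{eq:bochner} and \eqref{eq:super}, $|\nabla Z|\le\zeta_jF$ on $M_j\times[0,t_j]$. The vector valued one-form $\omega\doteq Z\nabla x$ satisfies
\[
\Box\omega=\omega\circ\mathcal A-2(\nabla_kZ)B(e_k,\cdot),\qquad\text{so}\qquad(\Box-\mu)|\omega|\le C\zeta_jF^2
\]
where $\omega\ne0$. On the other hand, \eqref{eq:super} gives
\[
(\Box-\mu)(\sqrt t\,F)\ge\frac F{2\sqrt t}+\gamma\sqrt t\,F^3\ge\sqrt{2\gamma}\,F^2 .
\]
Since $\mu\le CF^2$, the maximum principle yields
\begin{equation}\label{eq:tangent}
|Z\nabla x|\le\zeta_j\big(1+C\sqrt t\,F\big).
\end{equation}

\emph{Step 3: conclusion.} Suppose that $|b|$ is bounded away from zero at points $Y_j$. By Theorem \ref{thm:interior} with $R^2=t$, the quantity $tH^2$ is bounded at $Y_j$. Rescale so that $H(Y_j)=1$. By \eqref{eq:holder}, a neighbourhood of $Y_j$ in its time slice converges in $C^2$, along a subsequence. On this neighbourhood $Z$ converges to a constant matrix $Z_\infty$, because $|\nabla Z|\le\zeta_jF$. By \eqref{eq:tangent}, $Z_\infty x$ is constant on the limit.

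Since $0\le Z_\infty\le\operatorname{Id}$ and $\tr Z_\infty=p-1$, the rank of $Z_\infty$ is at least $p-1$. The limit is therefore a hypersurface of an affine subspace. Hence $|b|(Y_j)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We claim that $(\mathrm C_{\delta/2,\eps_*})$ holds on $M\times[0,T)$ if $\eps_0$ is small. As long as it holds, $\min F$ is nondecreasing, so $H$ stays positive. If the claim fails, there are flows with $\eps_0=\eps_j\to0$, and first times $t_j>0$ at which
\[
|b|=\eps_*\qquad\text{or}\qquad\kappa_n=(1-\delta/2)H
\]
at some point $X_j$. Lemma \ref{lem:layer} excludes the first case for large $j$.

In the second case, rescale so that $H(X_j)=1$. Initially $\kappa_n\le(1-\delta)H$, so \eqref{eq:holder} shows that the rescaled times $t_j$ are bounded below. Hence the flows converge smoothly, along a subsequence, on $P(X_j,r)$ for some $r>0$. By Lemma \ref{lem:layer} the limit has $B_I=0$, so it is a hypersurface flow. On it, $\kappa_n/H$ attains its maximum $1-\delta/2$ at the final time. This value lies strictly between $\frac12$ and $1$, which contradicts Lemma \ref{lem:smp}(i). The claim is proved.

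Theorem \ref{thm:interior} with $R^2=t$ now gives (a). For (b), note that $t(X_j)\to T$. Let $A\ge1$. By (a) and Corollary \ref{cor:derivatives}, $|b|\to0$ uniformly on the $\hat g$-ball of radius $A$ around $X_j$, intersected with $\{t\le t(X_j)\}$. In the proof of Proposition \ref{prop:limit}, the assumption $\eps_j\to0$ is used only to ensure this convergence and $\eps_1$-admissibility. That proof therefore applies, and Theorem \ref{thm:known} gives (b).
\end{proof}

\section{Optimality of the hypotheses}\label{sec:examples}

\begin{rem}[The threshold $c=1$]
Define $r(t)>0$ by $r^2+r^8=-2t$. The closed curves
\[
\Gamma_t(\theta)\doteq\big(re^{i\theta},r^4e^{2i\theta}\big)\in\mathbb C^2
\]
move by curve shortening flow, because $r'=-r/(r^2+4r^8)$. They are among the torus curves of \cite{AAAW}. The products $\Gamma_t\times\R^{n-1}$ form a space-time proper ancient flow that spans $\R^{n+3}$. It satisfies $B_I\equiv0$ and $|B|=\kappa_n=H>0$. So Theorem \ref{thm:ancient} fails for $\delta=0$, and \eqref{eq:weighted} with $c=1$ does not force codimension one for any $K$.
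\end{rem}

\begin{rem}[The size of $\eps$]
For $0<m<n$, the flow $S^m(\sqrt{-2mt})\times S^{n-m}(\sqrt{-2(n-m)t})$ has codimension two. It satisfies $h=\frac Hng$ and $|B_I|^2=\frac1nH^2$. Hence $\eps(n,p,\delta)<n^{-1/2}$ whenever $p\ge2$.
\end{rem}

\begin{rem}[Instability of the reaction terms]\label{rem:ode}
Let $n\ge3$ and $p\ge2$. Consider second fundamental forms with two nonzero components,
\[
h=\operatorname{diag}(\lambda+\alpha,\lambda-\alpha,\lambda,\dots,\lambda),\qquad h^{n+2}=\beta(e_1\otimes e_2+e_2\otimes e_1),\qquad\lambda>0 .
\]
The equation $B'=\mathcal Q$ preserves this form. It reads
\[
\lambda'=|h|^2\lambda,\qquad\alpha'=(|h|^2+4\beta^2)\alpha,\qquad\beta'=(4\alpha^2+2\beta^2)\beta .
\]
Put $\mathsf x\doteq2\alpha^2/(n\lambda^2)$ and $\mathsf y\doteq2\beta^2/(n\lambda^2)$, so that $n|w|^2=1+\mathsf x$ and $n|b|^2=\mathsf y$. With respect to the time $ds=2n\lambda^2dt$,
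\[
\frac{d\mathsf x}{ds}=2\mathsf x\mathsf y,\qquad\frac{d\mathsf y}{ds}=\mathsf y(\mathsf x+\mathsf y-1).
\]
If $c>\frac2n$, then for every $K$ the cone \eqref{eq:weighted} contains points with $\mathsf x>1$ and $\mathsf y>0$. Along the solution that starts at such a point, $\mathsf y\to\infty$. So $|B_I|/H$ is unbounded on every set that contains this cone and is invariant under the reaction equation. In this range Theorem \ref{thm:closed} cannot be obtained from the tensor maximum principle for $B$.
\end{rem}

\end{document}
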